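# An exact classification of the provably total functions of Basic Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardeshir, Khaniki and Shahriari proved that the provably total functions of Ruitenburg's Basic Arithmetic BA form a proper subclass of the primitive recursive functions, and left their characterization open. We characterize them in every arity. They are the piecewise congruence-preserving polynomials that satisfy an explicit continuity condition provably in IΣ₁. In one variable the continuity condition is automatic. We also show that every extension of BA either proves additive cancellation or has only polynomially bounded provably total functions. Finally, we determine the provably total functions for the four weaker forms of uniqueness proposed by the same authors.

## 1. Introduction

Basic Arithmetic BA [5] consists of the Peano axioms over basic predicate logic, a weakening of intuitionistic logic without full modus ponens. A function f: ℕᵏ → ℕ is *provably total* in a theory if its graph is defined in ℕ by a formula A(x,y) for which the theory proves the sequents

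- Ex(A): ⊤ ⇒ ∃y A(x,y),
- Un(A): A(x,u) ∧ A(x,v) ⇒ u = v.

Here x = (x₁,…,x_k). We write PTF for the class of provably total functions of a theory and PR for the primitive recursive functions. The cancellation law x+y = x+z ⇒ y = z is denoted by U.

### Previous results

Salehi [7] proved that PTF(BA) ⊆ PR. The best results known to me are those of Ardeshir, Khaniki and Shahriari [1]:

- PTF(BA) ⊊ PR. Cut-off subtraction is not provably total, and the provably decidable subsets of ℕ are the finite and cofinite ones.
- PTF(BA+U) = PR, and the same holds for two other extensions that prove U.

They leave the characterization of PTF(BA) open [1, §5].

Salehi [8] claimed that the functions in PTF(BA) are polynomially bounded, and [2] announces a counterexample to that claim. As described in [1, §5], the counterexample is a provable sequent that is not realizable in Salehi's sense, so it refutes the soundness theorem behind his argument. We shall see that the bound itself is true for the definition above, which is that of [1].

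### New results

A polynomial p ∈ ℚ[X₁,…,X_k] is *congruence preserving* if p(ℤᵏ) ⊆ ℤ and, for every m ≥ 1, coordinatewise congruence a ≡ a′ (mod m) implies p(a) ≡ p(a′) (mod m).

An *N-cell* is a product of k sets, each of which is one of {0}, …, {N−1}, [N,∞). A *table* P consists of a number N and a congruence-preserving polynomial p_K for each N-cell K. We put P(x) = p_K(x) for x ∈ K. This also makes sense in any model M of IΣ₁, with values in its ring of differences ℤ_M.

For c ≥ 1, let **H_c(P)** be the following sentence:

> For all x and x′: P(x) ≥ 0, and if for every i either xᵢ = x′ᵢ or min(xᵢ,x′ᵢ) > (P(x)+2)ᶜ, then P(x′) = P(x).

**Theorem 1.** A function f: ℕᵏ → ℕ is provably total in BA if and only if it is given by a table P such that IΣ₁ ⊢ H_c(P) for some c.

The condition does not depend on the choice of table. Indeed, take two tables for f and pass to a common N. On each cell, after substituting the fixed coordinates, their polynomials agree on an infinite grid and are therefore identical.

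**Corollary 2.** A function f: ℕ → ℕ is provably total in BA if and only if there are integers a₀,…,a_d such that, for all sufficiently large x,

$$f(x)=a_0+\sum_{j=1}^{d}a_j\,\mathrm{lcm}(1,\dots,j)\binom{x}{j}.$$

For example, x²(x−1)²/2, (x−y)²+x and (x−y)²z+x+y are provably total. The functions x(x+1)/2, ⌊x/2⌋, 2ˣ, min(x,y) and (x−y)² are not.

In several variables, the reference to provability in Theorem 1 cannot be removed.

**Corollary 3.** The set of integer polynomials, in any number of variables, that define functions in PTF(BA) is Σ₁-complete. Some integer polynomial satisfies H₁ in ℕ but is not provably total in BA.

The next theorem shows that cancellation is necessary for any superpolynomial growth.

**Theorem 4.** If a formula A defines in ℕ a function that is not polynomially bounded, then BA + Un(A) ⊢ U. Hence every extension of BA in the same language satisfies exactly one of the following:

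1. It proves U, and every primitive recursive function is provably total in it.
2. All its provably total functions are polynomially bounded.

The paper [1] also defines classes PTFᵢ(BA) by replacing Un(A) with a weaker statement:

- Un₁(A): ⊤ ⇒ (A(x,u) ∧ A(x,v) → u = v);
- Un₂(A): ¬(u = v) ⇒ ¬A(x,u) ∨ ¬A(x,v);
- Un₃(A): A(x,u) ⇒ (A(x,v) → u = v);
- Un₄(A): A(x,u) ∧ A(x,v) ⇒ (⊤ → (⊤ → u = v)).

It shows that these classes are contained in PR, and discusses whether their characterization reduces to that of PTF(BA+U) [1, Remark 3.26 and §5].

An E₁ formula is a block of bounded existential quantifiers followed by a Boolean combination of equations and inequalities. Let 𝓔 be the class of functions whose graph is defined by an E₁ formula θ with IΣ₁ ⊢ ∀x ∃!y θ(x,y).

**Theorem 5.** PTF(BA) ⊊ PTF₁(BA) = PTF₂(BA) = PTF₃(BA) = 𝓔 ⊊ PTF₄(BA) = PR.

The models used below generalize the model ℕ ∪ {∞} of [1]. The principle that slowly growing congruence-preserving functions are polynomials is due to Hall [3] and Ruzsa [6]; we prove the version we need in nonstandard models. Lemma 13 is inspired by Visser's reading of implication as provability [9].

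## 2. Preliminaries

The language is {0,S,+,·}. We write s < t for ∃z(s+Sz = t), and s ≤ t for ∃z(s+z = t).

Formulas of BA are built from equations, ⊤ and ⊥ using ∧, ∨, ∃ and *conditionals* ∀z(A → B), where the tuple z may be empty. The formula ¬A is A → ⊥. A formula without conditionals is *positive* ("geometric" in [1]).

BA has the following axioms and rules, with the usual variable conditions [1, §2].

**(G)** The usual sequent axioms and rules for ⊤, ⊥, ∧, ∨, ∃, cut and substitution; the equality axioms for atomic formulas; the axioms Sx = 0 ⇒ ⊥ and Sx = Sy ⇒ x = y; and the recursion equations for + and ·.

**(C)** The axioms

- ∀z(A→B) ∧ ∀z(B→C) ⇒ ∀z(A→C),
- ∀z(A→B) ∧ ∀z(A→C) ⇒ ∀z(A→B∧C),
- ∀z(B→A) ∧ ∀z(C→A) ⇒ ∀z(B∨C→A),
- ∀z(A→B) ⇒ ∀z(A[z/t]→B[z/t]),
- ∀z(A→B) ⇒ ∀z′(A→B), where no variable of z′ is free on the left,
- ∀zw(B→A) ⇒ ∀z(∃w B→A), where w is not free in A,
- ∀zw(A→A[w/Sw]) ⇒ ∀zw(A[w/0]→A).

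**(→I)** From A∧B ⇒ C infer A ⇒ ∀z(B→C), where no variable of z is free in A.

**(Ind)** From A ⇒ A[w/Sw] infer A[w/0] ⇒ A.

Let **T** be the classical theory with the arithmetical axioms in (G) and the induction scheme, with parameters, for positive formulas. Routine positive inductions show that T proves:

- the commutative semiring axioms;
- x = 0 ∨ ∃y(x = Sy);
- x ≤ y ∨ y ≤ x;
- ⋁_{r<D} ∃q(x = Dq+r), for each standard D ≥ 1.

Let A^∃ be obtained from A by replacing each outermost conditional with ⊤. We use the following known facts.

**(F1)** [1, 3.2–3.5] BA ⊢ A ⇒ A^∃. If BA ⊢ A ⇒ B, then T ⊢ A^∃ → B^∃. If A and B are positive and T ⊢ A → B, then BA ⊢ A ⇒ B.

The last assertion is proved by free-cut elimination. It covers our form of the induction scheme, since an induction inference with positive side formulas Γ, Δ reduces to (Ind) for (⋀Γ ∧ A) ∨ ⋁Δ.

**(F2)** [1, Theorem 3.7] A function is in PTF(BA) if and only if its graph is defined in ℕ by a positive φ with T ⊢ ∀x ∃!y φ(x,y).

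**(F3)** [1, 3.44–3.47], using Kaye [4]. T+U is equivalent to IΣ₁. In IΣ₁, every Σ₁ formula is equivalent to a positive one. Every primitive recursive function has a positive definition that IΣ₁ proves total and single-valued, and PTF(BA+U) = PR.

**(F4)** [1, Lemma 3.39 and the proof of Proposition 3.27] Over BA, U is equivalent to w < w ⇒ ⊥. Also BA ⊢ ¬(w < w).

By (→I), (C) and (F4), BA proves

$$w<w\ \Rightarrow\ (\top\to\bot),\qquad(\top\to\bot)\ \Rightarrow\ F\quad\text{for every conditional }F.\tag{1}$$

## 3. Adjoining a ring at infinity

Let M ⊨ IΣ₁. Let R be a commutative ring disjoint from M, possibly the zero ring, and let ρ: M → R be a unital semiring homomorphism. Extend ρ by the identity on R.

We define a structure M ⊔ R extending M. If u or v lies in R, put

u+v = ρ(u)+ρ(v) and u·v = ρ(u)ρ(v),

except that a product with the factor 0 ∈ M is 0 ∈ M. Put Su = u+1. Then ρ: M ⊔ R → R is a homomorphism, and M ⊔ R satisfies the arithmetical axioms in (G).

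For β ∈ M, call u *small* if u ∈ M and u ≤ β, and *large* otherwise. Put κ_β(u) = u if u is small, and κ_β(u) = ρ(u) if u is large.

Every positive formula is logically equivalent to a finite disjunction of existentially quantified conjunctions of *basic equations*

u = 0, u = v, Su = v, u+v = w, u·v = w,

where u, v, w are variables. Witnesses below refer to a fixed such normal form.

**Lemma 6 (gap lemma).** For each positive ψ there is c ∈ ℕ, depending only on ψ, with the following property. If M ⊔ R ⊨ ψ(a) and 2 ≤ t ∈ M, then there is β with t ≤ β ≤ tᶜ such that M ⊔ R ⊨ ψ(κ_β a), with witnesses in [0,β] ∪ R.

*Proof.* Let ℓ bound the number of free and bound variables in each disjunct, and put c = 2^ℓ. Fix a true disjunct and values for its variables. One of the ℓ+1 disjoint intervals

$$\bigl(t^{2^j},\,t^{2^{j+1}}\bigr],\qquad 0\le j\le\ell,$$

contains none of these values. Write it as (β,β²].

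We check that κ_β preserves each basic equation satisfied by these values. This is clear for u = 0 and u = v. For an equation involving an operation there are three cases.

- All arguments are small. Then the result is at most β², hence small, and the equation is unchanged.
- The operation is a product with a factor 0 ∈ M. Then both sides remain 0.
- Otherwise some argument is large, and so is the result. After applying κ_β, both sides lie in R, and the equation is the image of the original one under ρ. ∎

For 1 ≤ m ∈ M, let **M[m]** = M ⊔ (ℤ_M/mℤ_M), where ρ is reduction modulo m. We code the elements of the ring by residues below m.

**Lemma 7.** Fix a positive ψ(z), and specify for each free variable whether it ranges over M or over the ring. Then "M[m] ⊨ ψ(z)" is expressed in M by a Δ₀ formula in m and the codes of z. For m = 1 it is expressed by an E₁ formula. These formulas do not depend on M.

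*Proof.* Apply Lemma 6 with t equal to 2 plus the sum of the M-valued arguments. Then κ_β fixes all the arguments, so the M-valued witnesses can be bounded by tᶜ.

Take the finite disjunction over all choices of which witnesses lie in the ring. For each choice, every basic equation is a Δ₀ condition on the codes and m. When m = 1 it is a quantifier-free condition on the M-valued variables. ∎

**Lemma 8.** M[m] ⊨ T.

*Proof.* Suppose a positive formula ψ(u), with parameters, holds at 0 and is preserved by S. By Lemma 7 and Δ₀-induction in M, it holds on all of M.

Choose t ≥ 2 above the parameters that lie in M, and choose a > tᶜ in M, with c as in Lemma 6. That lemma gives ψ(ρ(a)), with the parameters unchanged. The set of u ∈ M for which ψ(ρ(a+u)) holds is Δ₀-definable, contains 0, and is closed under successor. So it is all of M, and ψ holds on the whole ring. ∎

## 4. Theorem 1: necessity

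Let f ∈ PTF(BA), and choose φ as in (F2). Every M ⊨ IΣ₁ is a model of T, so φ defines a function F: Mᵏ → M. This function extends f, since φ is positive.

Let c be the constant of Lemma 6 for φ(x,y) ∧ φ(x′,y′). Positive formulas persist from M to M[m]. Hence, for all a, a′ ∈ Mᵏ, m ≥ 1 and t ≥ 2, there is β ∈ [t,tᶜ] with

$$M[m]\models\varphi(\kappa_\beta a,\kappa_\beta F(a))\wedge\varphi(\kappa_\beta a',\kappa_\beta F(a')).\tag{2}$$

By Lemma 8, φ is single-valued in M[m]. Put N₀ = 2ᶜ+1. We draw three conclusions.

**(a) Growth: F(a) ≤ max(2,a₁,…,a_k)ᶜ.**

Take m = 1 and t = max(2,a₁,…,a_k) in (2). Then κ_β a = a. Since φ(a,F(a)) also holds in M[1], we get κ_β F(a) = F(a). This means F(a) ≤ β ≤ tᶜ.

**(b) Congruences: if all aᵢ, a′ᵢ ≥ N₀ and a ≡ a′ (mod m), then F(a) ≡ F(a′) (mod m).**

Take t = 2. Then κ_β a = κ_β a′, so κ_β F(a) = κ_β F(a′). Now apply ρ. Here m may be nonstandard.

**(c) Continuity: if for every i either aᵢ = a′ᵢ or min(aᵢ,a′ᵢ) > (F(a)+2)ᶜ, then F(a′) = F(a).**

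Take m = 1 and t = F(a)+2. Again κ_β a = κ_β a′, so κ_β F(a′) = κ_β F(a) = F(a). This element lies in M, so F(a′) = F(a).

**Lemma 9.** There is a congruence-preserving p ∈ ℚ[X₁,…,X_k], independent of M, such that F(a) = p(a) whenever all aᵢ ≥ N₀.

*Proof.* Put νⱼ = N₀+j for 0 ≤ j ≤ c. Let Lⱼ be the Lagrange basis polynomials for these nodes, so that c!·Lⱼ ∈ ℤ[X].

Fix all but one argument of F at values ≥ N₀ in M, and call the resulting unary function g. Put

$$h(u)=c!\Bigl(g(u)-\sum_{j=0}^c g(\nu_j)L_j(u)\Bigr)\in\mathbb Z_M.$$

By (b), h preserves congruences on [N₀,∞). It vanishes at the nodes, so u−νⱼ divides h(u) for every u > ν_c. The identity

$$\frac{c!}{\prod_{j=0}^c(u-\nu_j)}=\sum_{j=0}^c(-1)^{c-j}\binom cj\frac1{u-\nu_j}$$

then shows that ∏ⱼ(u−νⱼ) divides c!·h(u).

This product has degree c+1 in u. By (a), there is C ∈ M with |h(u)| ≤ C·uᶜ for all large u. So h vanishes at all sufficiently large u ∈ M. For arbitrary u ≥ N₀, choose m > |h(u)| with h(u+m) = 0. Then m divides h(u), so h(u) = 0.

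Applying this to each variable in turn gives

$$F(a)=\sum_{j_1,\dots,j_k\le c}f(\nu_{j_1},\dots,\nu_{j_k})\prod_{i=1}^kL_{j_i}(a_i).$$

Let p be the polynomial on the right. By (b) for M = ℕ, it is integer-valued and preserves congruences on [N₀,∞)ᵏ. If D is a common denominator of its coefficients, translating the arguments by multiples of Dm changes p by an integer multiple of m. Both properties therefore extend to ℤᵏ. ∎

We now show by induction on k that a single table P represents F in every M ⊨ IΣ₁. For k = 0, F is a standard constant.

For k > 0, substitute a numeral j < N₀ for a variable xᵢ of φ. The result is again positive, and provably total and single-valued in T, so it has a table. Choose N at least as large as N₀ and the thresholds of these finitely many tables. Each N-cell lies either in [N₀,∞)ᵏ, where Lemma 9 applies, or in a cell of one of the slices xᵢ = j. This gives P.

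Since F is nonnegative and satisfies (c), H_c(P) holds in every model of IΣ₁. By completeness, IΣ₁ ⊢ H_c(P). This proves necessity. ∎

## 5. The structure of models of T

Let 𝒜 ⊨ T. Call a ∈ 𝒜 *infinite* if a < a, that is, if a+d = a for some d ≠ 0. Otherwise call a *finite*; finite elements may be nonstandard. Let I and R be the sets of finite and infinite elements, respectively.

**Lemma 10.**

1. R is the set of greatest elements of the preorder ≤. In particular, I is downward closed.
2. I is a subsemiring, and is the nonnegative part of an ordered domain ℤ_I.
3. If R = ∅, then 𝒜 ⊨ IΣ₁.
4. If R ≠ ∅, then R is a commutative ring under the operations of 𝒜. If e is its zero, then ρ(u) = u+e is a homomorphism 𝒜 → R that fixes R. We have ρ(u) = ρ(v) if and only if ∃w(u+w = v+w). The substructure ℕ ∪ R is the structure ℕ ⊔ R of §3.

*Proof.* (1) By induction on z,

$$a+d=a\ \text{ implies }\ a+dz=a.\tag{3}$$

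If d ≠ 0, this gives z ≤ dz ≤ a for every z. Conversely, a greatest element satisfies a+1 ≤ a, so it is infinite.

(2) The successor axioms show that I contains 0 and is closed under S.

We use a descent principle: *if b is finite, ψ is positive, and ψ(Sv) implies ψ(v) for all v, then ψ(b) implies ψ(0).* To prove it, suppose ψ(b) holds and ψ(0) fails. Induction on u then gives ∃v(u+v = b ∧ ψ(v)) for every u. Taking u = b+1 makes b infinite, a contradiction.

Let a and b be finite. Descent applied to "a+v is infinite" shows that a+b is finite. Using closure under addition, descent applied to "av is infinite" shows that ab is finite.

If a+b = a+b′ in I, we may assume b′ = b+d, and finiteness of a+b gives d = 0. So I is cancellative. Likewise a+d+d′ = a forces d = 0, so ≤ is a linear order on I. Differences of elements of I lie in I by (1), and products of nonzero elements are nonzero. This proves (2).

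(3) In this case U holds by (2), so (F3) applies.

(4) R is upward closed, hence closed under + and ·. For a, b ∈ R we have a+a ≤ b, so the equation a+z = b has a solution z ∈ R. Thus (R,+) is an abelian group. Let e be its zero.

From e+e = e and implication (3) we get ez = e for all z ≠ 0. Hence ρ is additive, and

ρ(u)ρ(v) = uv + e(u+v+e) = uv+e = ρ(uv).

So R is a ring with unit ρ(1).

If u+w = v+w, apply ρ and cancel to get ρ(u) = ρ(v). For the converse take w = e.

Finally, a sum with a summand in R lies in R, and so is fixed by ρ. The same holds for the product of an element of R with any element other than 0. These are the rules defining ℕ ⊔ R. ∎

## 6. Theorem 1: sufficiency

Two things must be arranged. We must evaluate polynomials with rational coefficients in the ring R. We must also handle models whose finite part does not satisfy H_c(P); in such a model, our formula will take an infinite value where necessary.

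Let p be congruence preserving, and let D be a common denominator of its coefficients. For r ∈ {0,…,D−1}ᵏ put p_r(Y) = p(DY+r). Its constant term p(r) is an integer, and so are its other coefficients. Thus p_r ∈ ℤ[Y].

**Lemma 11.** In any commutative ring, Dq+r = Dq′+r′ implies p_r(q) = p_{r′}(q′).

*Proof.* Changing one variable at a time, write

p(X) − p(X′) = Σᵢ (Xᵢ−X′ᵢ) gᵢ(X,X′),

where gᵢ is a divided difference in the i-th variable. Then D·gᵢ has integer coefficients.

Since p preserves congruences, gᵢ is integer-valued at integer points with Xᵢ ≠ X′ᵢ. Modulo ℤ, it has period D in each variable, so it is integer-valued at all integer points. Hence gᵢ(DY+r, DY′+r′) ∈ ℤ[Y,Y′].

It follows that p_r(Y) − p_{r′}(Y′) lies in the ideal of ℤ[Y,Y′] generated by the polynomials DYᵢ+rᵢ−DY′ᵢ−r′ᵢ. ∎

### The defining formula

Fix c ≥ 1. Write each integer polynomial as g = g⁺ − g⁻, where g⁺ and g⁻ have coefficients in ℕ. Define

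$$\mathrm{Ring}(x,y):\equiv\bigvee_r\exists q\,\exists w\,\bigl(x=Dq+r\ \wedge\ y+p_r^-(q)+w=p_r^+(q)+w\bigr).$$

Let 𝒜 ⊨ T with R ≠ ∅. By Lemmas 10 and 11, Ring(x,y) holds if and only if ρ(y) = p_r(ρq) for one, or equivalently every, decomposition x = Dq+r. In particular:

$$\text{if }R\ne\varnothing,\text{ then for each }x\text{ exactly one infinite }y\text{ satisfies }\mathrm{Ring}(x,y).\tag{4}$$

For J ⊆ {1,…,k}, let p(x_J,·) be the polynomial in the remaining variables obtained by fixing the coordinates in J. Let χ_J(x_J) be the condition

> p(x_J,·) is a constant polynomial, and its value v satisfies v ≥ 0 and xᵢ ≤ (v+2)ᶜ for all i ∈ J.

After clearing denominators, this is a quantifier-free condition on x_J in the language of ordered rings.

Any such condition χ has a positive translation ⟨χ⟩, obtained by removing negations using trichotomy and moving negative terms across. For finite arguments, ⟨χ⟩ holds in 𝒜 if and only if χ holds in ℤ_I.

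Say that J *certifies* x ∈ 𝒜ᵏ if all coordinates of x_J are finite and χ_J(x_J) holds in ℤ_I. In that case put y_J = p(x_J,0). Dividing x_J by D with remainder shows that y_J ∈ ℤ_I. It is nonnegative, so y_J ∈ I.

Let a_J = D·p(X_J,0) ∈ ℤ[X_J], and define the positive formulas

$$\mathrm{Fail}_J(x):\equiv\langle\neg\chi_J\rangle(x_J)\ \vee\ \bigvee_{i\in J}x_i<x_i,$$

$$\mathrm{Val}_J(x,y):\equiv\langle\chi_J\rangle(x_J)\ \wedge\ Dy+a_J^-(x_J)=a_J^+(x_J)\ \wedge\ \bigwedge_{i\in J}x_i\le(y+2)^c.$$

They have three properties.

- **(i)** Fail_J(x) holds if and only if J does not certify x.
- **(ii)** If J certifies x, then Val_J(x,y) holds if and only if y = y_J. Indeed, the equation bounds y by a finite element, so it can be solved in ℤ_I.
- **(iii)** If y is finite and Val_J(x,y) holds, then J certifies x. Indeed, the bounds force x_J to be finite.

Now put

$$\varphi_p(x,y):\equiv\mathrm{Ring}(x,y)\ \wedge\ \bigwedge_J\bigl(\mathrm{Fail}_J(x)\vee\mathrm{Val}_J(x,y)\bigr)\ \wedge\ \Bigl(y<y\ \vee\ \bigvee_J\mathrm{Val}_J(x,y)\Bigr).$$

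**Lemma 12.** Let 𝒜 ⊨ T and x ∈ 𝒜ᵏ.

1. If J certifies x, then y_J is the unique y satisfying φ_p(x,y).
2. If no J certifies x and R ≠ ∅, then exactly one y satisfies φ_p(x,y).

*Proof.* (1) By (i) and (ii), φ_p(x,y) implies y = y_J.

Suppose J′ also certifies x. Evaluate p at the finite tuple that agrees with x on J ∪ J′ and is 0 elsewhere. This gives y_{J′} = y_J. So y_J satisfies the last two conjuncts of φ_p.

For the first conjunct, write x = Dq+r. The tuple q_J is finite, and p_r(q_J,·) is the constant polynomial y_J over ℤ_I. If R = ∅, evaluate it at the remaining coordinates of q and take w = 0. If R ≠ ∅, the restriction of ρ to I extends to a ring homomorphism ℤ_I → R. Applying it gives p_r(ρq) = ρ(y_J). In both cases Ring(x,y_J) holds.

(2) By (i), the second conjunct holds for every y. By (iii), the third holds exactly for infinite y. Now apply (4). ∎

### Completion of the proof

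Suppose f is given by a table P with threshold N, and IΣ₁ ⊢ H_c(P). Increasing c weakens H_c(P), so we may assume 2ᶜ ≥ N.

The formulas "x ∈ K" are positive, and T proves that exactly one of them holds. Define

φ(x,y) :≡ ⋁_K (x ∈ K ∧ φ_{p_K}(x,y)).

Let 𝒜 ⊨ T and x ∈ K. If R ≠ ∅, Lemma 12 gives exactly one y with φ(x,y).

If R = ∅, then 𝒜 ⊨ IΣ₁, so H_c(P) holds in 𝒜. Put v = P(x) ≥ 0 and

J = {i : xᵢ ≤ (v+2)ᶜ}.

The coordinates outside J may be replaced by arbitrary elements above (v+2)ᶜ. Since (v+2)ᶜ ≥ N, the tuple stays in K, and by H_c(P) the value stays v. So p_K(x_J,·) − v vanishes on a product of infinite subsets of a domain, and is the zero polynomial. Therefore J certifies x. By Lemma 12, v is the unique y with φ(x,y).

Thus T ⊢ ∀x ∃!y φ, and the case 𝒜 = ℕ shows that φ defines f. By (F2), f ∈ PTF(BA). This completes the proof of Theorem 1. ∎

## 7. The corollaries and the dichotomy

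**Proof of Corollary 2.** Hall [3] proved that an integer sequence preserves congruences if and only if, for each j ≥ 1, its j-th coefficient in the binomial basis is divisible by lcm(1,…,j). Necessity therefore follows from Theorem 1.

Conversely, suppose f agrees on [N,∞) with a polynomial p of the displayed form. By Hall's theorem and the translation argument at the end of Lemma 9, p is congruence preserving. Together with the constants f(0),…,f(N−1), it forms a table P.

If p is constant, H_c(P) is provable as soon as 2ᶜ ≥ N.

Otherwise p has positive leading coefficient, which is an integer if the degree is 1. So p(x) ≥ x/2 for all large standard x, and for all nonstandard x in any model of IΣ₁. Hence, for a suitable c, IΣ₁ proves P(x) ≥ 0 and x ≤ (P(x)+2)ᶜ. The hypothesis of H_c(P) then forces x′ = x, so H_c(P) is provable. ∎

**Proof of Corollary 3.** By Theorem 1 and independence of the table, the set is recursively enumerable.

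For Q ∈ ℤ[X₁,…,X_k], put

f_Q = Q²·(1+X₁+⋯+X_k) − 1.

In any model of IΣ₁ where Q has no nonnegative zero, f_Q(x) ≥ x₁+⋯+x_k, so H₁(f_Q) holds. At a zero of Q, the value of f_Q is −1. By Theorem 1,

f_Q ∈ PTF(BA) if and only if IΣ₁ ⊢ ∀x Q(x) ≠ 0.

By (F3), every Π₁ sentence is IΣ₁-equivalent to one of the form ∀x Q(x) ≠ 0, and Q can be found by proof search. The set of Π₁ theorems of IΣ₁ is Σ₁-complete, which proves the first claim. For the second, choose Q corresponding to Con(IΣ₁) and apply Gödel's second incompleteness theorem. ∎

**Proof of Theorem 4.** Let A define f, and let c be the constant of Lemma 6 for A^∃. Since f is not polynomially bounded, there is a ∈ ℕᵏ such that b = f(a) exceeds tᶜ, where t = max(2,a₁,…,a_k). By (F1), ℕ ⊨ A^∃(a,b).

Let 𝒜 ⊨ T have an infinite element. By Lemma 10 it contains ℕ ⊔ R as a substructure. In that substructure, Lemma 6 gives A^∃(a,ρ(b)). Positive formulas persist to 𝒜, so T proves

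w < w → ∃v (A^∃(a,b) ∧ A^∃(a,v) ∧ v < v).

By (F1), BA proves the corresponding sequent.

By (1) and induction on A, BA also proves w < w ∧ A^∃ ⇒ A, for a fresh variable w. Therefore

BA ⊢ w < w ⇒ ∃v (A(a,b) ∧ A(a,v) ∧ v < v).

With Un(A), this yields w < w ⇒ b < b. Since b is a numeral, BA ⊢ b < b ⇒ ⊥. So BA + Un(A) ⊢ U, by (F4).

The dichotomy now follows from (F3). Its alternatives exclude each other because 2ˣ is primitive recursive. ∎

## 8. Weaker forms of uniqueness

The upper bound in Theorem 5 rests on the following lemma.

**Lemma 13.** Suppose BA ⊢ ⊤ ⇒ (B₀ → C₀) and M ⊨ IΣ₁. Then M[1] ⊨ B₀^∃ → C₀^∃ under every assignment with values in M.

*Proof.* Fix a derivation 𝒟 of this sequent. Let 𝓕 be the finite set of conditionals that occur in 𝒟 as subformulas.

An *instance* F[s] consists of F ∈ 𝓕 and an assignment s of elements of M to its free variables. Instances are coded by elements of M. Call an instance of ∀z(B → C) *correct* if

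M[1] ⊨ ∀z(B^∃ → C^∃)[s].

By Lemma 7, correctness is Π₁-definable in M.

Consider the following finitely many rules for generating instances. In them, s ranges over assignments in M to the variables of 𝒟.

1. For an axiom of group (C) in 𝒟 with succedent F, infer F[s] from the instances under s of the one or two conditionals in its antecedent.
2. For a conclusion A ⇒ F of (→I) in 𝒟, infer F[s] whenever M ⊨ A^∃[s].
3. If both F and a substitution instance F′ = F[z/t] belong to 𝓕, infer either of F′[s] and F[s′] from the other. Here s′ is s with z reassigned the values of t under s.

These rules preserve correctness. For rule 1 this follows from classical logic and M[1] ⊨ T. For rule 2, let A∧B ⇒ C be the premise of (→I). Then T ⊢ A^∃ ∧ B^∃ → C^∃ by (F1), and A^∃[s] persists from M to M[1]. Rule 3 is immediate.

Let W be the set of instances that have a generating sequence coded in M, where the code includes witnesses for the side conditions of rule 2. Then W is Σ₁-definable and closed under the rules. Every member of W is correct, by Π₁-induction along its generating sequence. This induction is available in IΣ₁.

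Now interpret the formulas of 𝒟 in M. Read each outermost conditional F as "F[s] ∈ W", and read the remaining symbols classically. Each formula A receives a Σ₁ interpretation that implies A^∃. By rule 3, the interpretation commutes with the substitutions used in 𝒟.

By induction along 𝒟, every sequent holds under every assignment:

- Group (G) is sound by classical logic, the arithmetic of M and the substitution property.
- Group (C) is sound by rule 1.
- The conclusions of (→I) hold by rule 2.
- (Ind) is sound by Σ₁-induction in M and the substitution property.

Thus every instance of B₀ → C₀ belongs to W, and so is correct. ∎

**Lemma 14.** If A is built from formulas s = t and s < t by ∧, ∨ and bounded existential quantifiers, then BA ⊢ A ∨ ¬A.

*Proof.* Trichotomy is provable in BA by (F1). Any two of s < t, s = t and t < s together imply t < t. By (→I), (C) and ¬(t < t), each of the three therefore implies the negations of the other two. This settles the base cases.

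For ∧ and ∨, use the provable sequents ¬B ∨ ¬C ⇒ ¬(B∧C) and ¬B ∧ ¬C ⇒ ¬(B∨C).

For a bounded quantifier, put E(z) :≡ ∃w(w < z ∧ B(w)). By (F1), BA proves E(0) ⇒ ⊥, and proves that E(Sz) is equivalent to E(z) ∨ B(z). So E(0) ∨ ¬E(0) is provable. Using B(z) ∨ ¬B(z), we also obtain

E(z) ∨ ¬E(z) ⇒ E(Sz) ∨ ¬E(Sz).

Apply (Ind), and substitute the bounding term for z. ∎

**Proof of Theorem 5.** We omit x from A(x,y), and write PTFᵢ for PTFᵢ(BA).

*Step 1: PTF₂ ⊆ PTF₁ = PTF₃.*

Assume Un₂(A), and split on u = v ∨ ¬(u = v) using Lemma 14. Each of u = v, ¬A(u) and ¬A(v) implies A(u) ∧ A(v) → u = v. This gives Un₁(A).

Un₁(A) gives Un₃(A), because BA proves A(u) ⇒ (A(v) → A(u) ∧ A(v)).

Conversely, Un₃(A) gives A(y) ⇒ (A(u) → y = u) ∧ (A(v) → y = v). Hence A(y) ⇒ (A(u) ∧ A(v) → u = v). Eliminating y by Ex(A) gives Un₁(A).

*Step 2: PTF₁ ⊆ 𝓔.*

Let A witness f ∈ PTF₁. By Lemma 7, there is an E₁ formula θ(x,y) that expresses "M[1] ⊨ A^∃(x,y)" for arguments in M, in every M ⊨ IΣ₁.

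By (F1) and persistence from M to M[1], the formula θ is total in every such M, and ℕ ⊨ θ(a,f(a)) for all a. Lemma 13, applied to Un₁(A), shows that θ is single-valued in every such M. So f ∈ 𝓔.

*Step 3: 𝓔 ⊆ PTF₂ and PR ⊆ PTF₄.*

Let θ be positive, with IΣ₁ ⊢ ∀x ∃!y θ. Put A :≡ θ ∨ y < y. This defines the same function in ℕ.

By Lemma 10, a model of T either has an infinite element or satisfies IΣ₁. So T proves ∃y A(y) and

A(u) ∧ A(v) → u = v ∨ ∃w(w < w).

By (F1) and (1), BA proves Ex(A) and

$$A(u)\wedge A(v)\ \Rightarrow\ (\top\to u=v).\tag{5}$$

One application of (→I) gives Un₄(A). With (F3), this proves PR ⊆ PTF₄.

If the function lies in 𝓔, remove the negations from its E₁ definition by trichotomy, and use the result as θ. Then Lemma 14 applies to A, so BA proves

¬A(u) ∨ ¬A(v) ∨ (A(u) ∧ A(v)).

In the last case, (5) and ¬(u = v) yield ⊤ → ⊥, and hence ¬A(u). This proves Un₂(A).

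*Step 4: the remaining inclusions and strictness.*

The inclusion PTF₄ ⊆ PR follows from Salehi's realizability theorem [7]; see [1, Remark 3.26]. Since Un(A) gives Un₁(A) by (→I), we have PTF(BA) ⊆ PTF₁. This inclusion is strict: ⌊x/2⌋ lies in 𝓔, but not in PTF(BA) by Corollary 2.

Finally, 𝓔 ⊆ PTF₄ by Step 3. Every E₁-definable relation is in NP, and so is decidable in exponential time. By the time hierarchy theorem, some primitive recursive set is not decidable in exponential time. Its characteristic function lies in PR but not in 𝓔. ∎
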